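\documentclass[preprint,aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Random Resistor-Diode Networks: Exact and Three-Loop Results for the Crossover from Isotropic to Directed Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent $\phi$ that governs the crossover from isotropic to directed percolation in random resistor-diode networks. A lattice identity expresses the response to a directional bias through the red bonds of ordinary percolation, each counted with the sign of the direction in which it is traversed. In two dimensions we evaluate this response by conformal invariance and obtain the exact value $\phi=4/3$, which replaces the estimate $1.29\pm0.05$ of Janssen and Stenull. The exponents of the random diode network follow as $\nu=16/9$ and $\beta=5/27$. We also derive the leading correction that the bias makes to Cardy's crossing formula. For general dimension we extend the $\varepsilon$-expansion of $\phi$ from two to three loops. The new term moves the extrapolation to two dimensions toward $4/3$, and for three dimensions we find $\phi\approx1.55$.
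\end{abstract}

\maketitle

\section{Introduction}

In a random resistor-diode network (RDN) \cite{BrHa57,Red82}, each bond of a $d$-dimensional hypercubic lattice is independently a resistor, a forward diode, a backward diode, or an insulator. The first three possibilities have probabilities $p$, $p_+$, and $p_-$. For $p_+=p_-$ the percolation transition is that of isotropic percolation (IP). A bias $v=(p_+-p_-)/2$ is a relevant perturbation and drives the system toward directed percolation (DP). If $y_\tau=1/\nu_{IP}$ and $y_v$ are the scaling exponents of the occupation probability and of the bias, the onset of this crossover is controlled by
\begin{equation}
\phi=y_\tau/y_v\ .
\end{equation}

The problem was first treated by Redner \cite{Red82} with real-space renormalization, and later by Frey, T\"auber, and Schwabl \cite{FTS94} with one-loop field theory. Inui {\em et al}.\ \cite{IKTK99} studied the square lattice filled with diodes only and measured an order parameter exponent $\beta\approx0.18$, which is neither that of IP nor that of DP. Janssen and Stenull \cite{JS00}, henceforth called JS, explained this value as $\beta=\phi\beta_{IP}$. They calculated $\phi$ to second order in $\varepsilon=6-d$ and estimated $\phi=1.29\pm0.05$ for $d=2$. Zhou {\em et al}.\ \cite{ZYZD12} confirmed the relevance of the bias and estimated its exponent by simulations. Fr\"ojdh and den Nijs \cite{FdN97} found an exact exponent for a different interpolation between IP and DP, in which new clusters are seeded spontaneously. Their perturbation is irrelevant in two dimensions and does not describe RDN. The ordinary percolation exponents have meanwhile reached six-loop order \cite{Gr25}, but to our knowledge $\phi$ has remained at two loops, with no exact value for $1<d<6$.

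In a separate development, Couvreur, Jacobsen, and Vasseur \cite{CJV17} classified the nonscalar operators of the Potts model. Among them is an antisymmetric two-cluster operator, for which they obtained the dimension $23/16$ in two-dimensional percolation. Tan {\em et al}.\ \cite{TCDJ19} measured this dimension for $d=2$ and $d=3$.

In this paper we show that the bias of a RDN couples to that operator. We calculate the response of a planar crossing probability to the bias and find
\begin{equation}
y_v=\frac{9}{16}\ ,\qquad \phi=\frac43\qquad(d=2)\ .
\label{main2}
\end{equation}
The number $23/16=2-y_v$ is due to Ref.~\cite{CJV17}. Its connection with the crossover and the explicit response are our contribution. We then carry the field theory one order beyond JS, with the result
\begin{equation}
\phi=2-\frac{\varepsilon}{7}+\frac{59}{18522}\,\varepsilon^2+\left(\frac{510589}{32672808}-\frac{100\,\zeta(3)}{7203}\right)\varepsilon^3+O(\varepsilon^4)\ .
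\label{main3}
\end{equation}
Equation (\ref{main2}) is exact in the same sense as the Coulomb gas exponents. It rests on scaling and on conformal covariance, in the forms stated below, and we do not claim a mathematical proof of these inputs. Equation (\ref{main3}) is derived independently of it.

We proceed in the following order. In Sec.~II we derive the lattice identity. In Sec.~III we evaluate it in two dimensions and obtain the scaling behavior. In Sec.~IV we turn to the field theory and reduce the renormalization of the bias to a small set of diagrams. Section V contains the $\varepsilon$-expansion and numerical estimates, and Sec.~VI our conclusions. The three-loop diagrams are calculated in the appendix.

\section{The Lattice Model and its Response to a Bias}

We write a bond as $(xy)$, with $y-x$ a positive unit vector. It can be passed from $x$ to $y$ with probability $\bar p+v$ and from $y$ to $x$ with probability $\bar p-v$, where $\bar p=p+(p_++p_-)/2$. Consider a finite piece of the lattice with two disjoint sets of sites $A$ and $B$. Let $\Pi$ be the probability that a conducting path leads from $A$ to $B$.

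We first recall a known equivalence \cite{McD80,Li09}. The sites accessible from $A$ can be found by testing, one at a time, the bonds that join a site already reached to a site not yet reached. Each bond is then tested at most once, and in one direction only. Hence the distribution of the accessible set depends only on the two passage probabilities of each bond, even if these vary from bond to bond. In particular, every unbiased bond may be replaced by one that is a resistor with probability $\bar p$ and an insulator otherwise. The multicritical line is therefore $v=0$, $\bar p=p_c$, with $p_c$ the ordinary bond threshold.

Now let only the bond $(xy)$ carry a bias, and make this replacement on all other bonds. Define $P_{xy}$ as the probability, with $(xy)$ removed, that $x$ is connected to $A$ and $y$ to $B$ while $A$ is not connected to $B$. Then
\begin{equation}
\Pi=\Pi^{(xy)}+(\bar p+v)P_{xy}+(\bar p-v)P_{yx}\ ,
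\end{equation}
where $\Pi^{(xy)}$ is the crossing probability without the bond. By the chain rule, a uniform change of the parameters gives at $v=0$
\begin{align}
\partial_{\bar p}\Pi&=\sum_{(xy)}\bigl(P_{xy}+P_{yx}\bigr)\ ,\label{Russo}\\
\partial_v\Pi&=\sum_{(xy)}J_{xy}\ ,\qquad J_{xy}=P_{xy}-P_{yx}\ .\label{signed}
\end{align}
Equation (\ref{Russo}) is Russo's formula, which underlies Coniglio's identification of $y_\tau$ with the fractal dimension of the red, or singly connecting, bonds \cite{Ru81}. Equation (\ref{signed}) counts the same bonds with a sign that records the direction of traversal. The insertion at the bond requires $x$ and $y$ to lie in different clusters and is odd under their exchange. This is the definition of the antisymmetric two-cluster operator of Refs.~\cite{CJV17,TCDJ19}.

The renormalization group analysis of JS yields two relevant variables, $v$ and $\sigma\propto p_c-\bar p+O(v^2)$. For a system of fixed shape and linear size $\ell$ we therefore have
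\begin{equation}
\Pi\simeq\hat\Pi\bigl(\sigma\ell^{y_\tau},v\ell^{y_v}\bigr)\ .
\label{FSS}
\end{equation}
Suppose that $J\sim\ell^{-\Delta}$ at the critical point and that the sum in Eq.~(\ref{signed}) does not cancel. Comparison with Eq.~(\ref{FSS}) then gives
\begin{equation}
y_v=d-\Delta\ .
\label{yDelta}
\end{equation}
The crossover exponent is thus a property of ordinary critical percolation.

\section{The Crossover Exponent in Two Dimensions}

\subsection{Preliminaries}

Take the square lattice at $\bar p=1/2$ in a simply connected domain, and let $A$ and $B$ be disjoint boundary arcs. Map the domain conformally to the unit disk, such that the midpoint $z$ of the bond goes to the origin with positive derivative $1/R$. The length $R$ is the conformal radius in lattice units. The images of $A$ and $B$ are arcs $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$, with $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi$.

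We use conformal invariance in two standard ways. First, percolation interfaces are described by the Schramm-Loewner evolution SLE$_6$. This is a theorem for site percolation on the triangular lattice \cite{Sm01}, and a proof for the square lattice has been announced \cite{OAI26}. Second, we assume that the leading term of $J$ is conformally covariant, that is,
\begin{equation}
J\simeq R^{-\Delta}F(\theta_1,\dots,\theta_4)\ .
\label{cov}
\end{equation}
Terms involving higher derivatives of the map are smaller than the probability $R^{-5/4}$ of a red bond \cite{SW01} by at least a factor $1/R$. They cannot compete with the term found below.

Explore the interface that starts at the $j$th marked point. The bonds on one side of it become part of $A$ or $B$, and those on the other side become free boundary. The conditional value of $J$ is the same quantity in the slit domain, and its mean equals the initial value. Because of the locality of SLE$_6$, the exploration is a radial Loewner evolution \cite{LSW01},
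\begin{equation}
d\theta_j=\sqrt6\,dB_t\ ,\qquad d\theta_k=\cot\frac{\theta_k-\theta_j}{2}\,dt\quad(k\ne j)\ ,\qquad dR=-R\,dt\ ,
\end{equation}
with $B_t$ a standard Brownian motion. The uniformizing maps keep a positive derivative at $z$, so the bond is not rotated. Conservation of the mean of Eq.~(\ref{cov}) gives, for each $j$,
\begin{equation}
{\cal L}_jF=-\Delta F\ ,\qquad{\cal L}_j=3\partial_j^2+\sum_{k\ne j}c_k\,\partial_k\ ,\qquad c_k=\cot\frac{\theta_k-\theta_j}{2}\ .
\label{PDE}
\end{equation}

Two further conditions select the solution. A red bond emits two connected and two dual arms, one to each of the four boundary arcs. Hence $F$ vanishes when the length $s$ of an arc tends to zero. In this limit Eq.~(\ref{PDE}) reduces to $3\partial_s^2F+2s^{-1}\partial_sF=0$, so that $F\sim s^{1/3}$. Moreover, a rotation by $\pi$ about $z$ preserves the lattice and exchanges the ends of the bond. Thus
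\begin{equation}
F(\theta_1+\pi,\dots,\theta_4+\pi)=-F(\theta_1,\dots,\theta_4)\ .
\label{odd}
\end{equation}

\subsection{The Leading Solution}

Following Cardy's reduction of such equations to the Calogero-Sutherland model \cite{Ca03}, we set
\begin{equation}
F=\Psi h\ ,\qquad\Psi=\prod_{k<l}\Bigl(\sin\frac{\theta_l-\theta_k}{2}\Bigr)^{1/3}\ .
\end{equation}
The function $h$ stays finite when an arc shrinks. With all sums running over indices different from $j$, differentiation gives
\begin{align}
\frac{3\partial_j^2\Psi}{\Psi}&=-\frac34-\frac16\sum_kc_k^2+\frac16\sum_{k<l}c_kc_l\ ,\\
\sum_kc_k\frac{\partial_k\Psi}{\Psi}&=\frac16\sum_kc_k^2-\frac16\sum_{k<l}(1+c_kc_l)\ .
\end{align}
The second line uses the subtraction formula for the cotangent. It follows that ${\cal L}_j\Psi=-\frac54\Psi$, which reproduces $y_\tau=2-\frac54=\frac34$. Since $6\partial_j\ln\Psi=-\sum_kc_k$, Eq.~(\ref{PDE}) becomes
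\begin{equation}
3\partial_j^2h+\sum_{k\ne j}c_k(\partial_k-\partial_j)h=\Bigl(\frac54-\Delta\Bigr)h\ .
\label{heq}
\end{equation}

Summed over $j$, the left-hand side equals $3\Psi^{-4}\sum_j\partial_j(\Psi^4\partial_jh)$. We multiply by $\Psi^4h$ and integrate over the angles, modulo a common shift by $2\pi$. The boundary terms vanish, and we obtain
\begin{equation}
\Delta=\frac54+\frac34\,\frac{\int\Psi^4\sum_j(\partial_jh)^2}{\int\Psi^4h^2}\ .
\end{equation}
Let $\partial_\ast=\sum_j\partial_j$ generate the common rotation of all angles. The Schwarz inequality gives $\sum_j(\partial_jh)^2\ge\frac14(\partial_\ast h)^2$. Along a rotation orbit $\Psi$ is constant, and by Eq.~(\ref{odd}) $h$ contains only odd Fourier modes. Hence $\int\Psi^4(\partial_\ast h)^2\ge\int\Psi^4h^2$, and
\begin{equation}
\Delta\ge\frac54+\frac3{16}=\frac{23}{16}\ .
\end{equation}
Equality requires that $h$ depend only on
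\begin{equation}
\Theta=\frac14\sum_j\theta_j+\frac\pi2
\end{equation}
and contain only the modes $e^{\pm i\Theta}$. These functions do solve each of the four equations (\ref{heq}) with $\Delta=23/16$, because $(\partial_k-\partial_j)\Theta=0$.

If the bond makes the angle $\alpha$ with the first axis, reflection in the bond leaves $J$ unchanged and reverses $\Theta-\alpha$. This fixes the phase, and we arrive at
\begin{equation}
J\simeq C_1R^{-23/16}\,\Psi\,\cos(\Theta-\alpha)\ .
\label{Jres}
\end{equation}
The amplitude $C_1$ depends on the lattice but not on the domain. No symmetry forces it to vanish, and we take it to be nonzero. This is supported by Tan {\em et al}.\ \cite{TCDJ19}, who found $\Delta=1.438(4)$ from the two-point function of this bond operator on the square lattice.

The shift $3/16$ has a geometric meaning. The direction of a red bond is set by the winding of its four arms, which is Gaussian with variance $\frac38\ln R$ \cite{WW03}. The mean of the corresponding unit vector therefore decays as $R^{-3/16}$. Solutions of the same form with a real exponential describe spiraling SLE curves \cite{HPW25}.

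\subsection{Crossing of a Rectangle}

It remains to show that the sum in Eq.~(\ref{signed}) does not cancel. We evaluate it for a rectangle of width $W$, height $H$, and aspect ratio $r=W/H$, whose left and right sides are $A$ and $B$. The map from the disk is given by the Schwarz-Christoffel formula
\begin{equation}
\frac{dz}{d\zeta}=R\prod_j\bigl(1-\zeta e^{-i\theta_j}\bigr)^{-1/2}\ .
\label{SC}
\end{equation}
Put $\zeta=e^{i\theta}$ with $\theta_4<\theta<\theta_1+2\pi$. Since $\arg(1-e^{i\psi})=(\psi-\pi)/2$ for $0<\psi<2\pi$, the tangent $dz/d\theta$ has the argument $\Theta+\pi$. This arc is the top side, traversed from right to left. Hence $\Theta=0$ at every point of the rectangle. To leading order the vertical bonds do not contribute, and all horizontal bonds contribute with the same sign.

Next we move the base point to $\zeta=a$. This multiplies $R$ by $(1-|a|^2)\prod_j|e^{i\theta_j}-a|^{-1/2}$. The chord between the marked points $k$ and $l$ is multiplied by $(1-|a|^2)/(|e^{i\theta_k}-a||e^{i\theta_l}-a|)$. Consequently $\Psi/R^2$ is constant over the rectangle, and we may evaluate it at the center. There $A$ and $B$ each subtend an angle $2\arcsin k$. With $k'=\sqrt{1-k^2}$ and ${\bf K}$ the complete elliptic integral, integration of Eq.~(\ref{SC}) gives $H=R\,{\bf K}(k)$ and $W=R\,{\bf K}(k')$, while $\Psi=(kk')^{2/3}$. Therefore
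\begin{equation}
\Psi=(kk')^{2/3}\,{\bf K}(k)^2\,R^2/H^2
\end{equation}
at every point.

The prefactor can be expressed by Cardy's crossing probability \cite{Ca92},
\begin{equation}
\Pi_0(r)=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^{k^2}\frac{ds}{[s(1-s)]^{2/3}}\ .
\end{equation}
From $dk^2/dr=-4(kk')^2{\bf K}(k)^2/\pi$ we see that $(kk')^{2/3}{\bf K}(k)^2$ is a constant multiple of $|\Pi_0'(r)|$. Summing Eq.~(\ref{Jres}) over the bonds, we get
\begin{equation}
\partial_v\Pi\big|_{v=0}\simeq C\,\frac{|\Pi_0'(r)|}{H^2}\int d^2z\,R(z)^{9/16}\ ,
\label{response}
\end{equation}
where $C\propto C_1$ is independent of $r$ and $H$. The integrand is positive and bounded, so neither cancellations nor boundary layers affect the result. At fixed $r$ the response grows as $H^{9/16}$. Its dependence on $r$ is universal.

\subsection{Scaling Behavior}

Equations (\ref{FSS}) and (\ref{response}) yield
\begin{equation}
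y_v=\frac9{16}\ ,\qquad\phi=\frac{3/4}{9/16}=\frac43\ .
\end{equation}
The line of DP transitions accordingly leaves the multicritical point as $|\bar p_c(v)-1/2|\propto|v|^{4/3}$.

The pure diode network, $p_++p_-=1$, has $\bar p=1/2$ for every $v$. Thus $\sigma=O(v^2)$ is negligible compared with $|v|^{4/3}$, and the bias alone sets the length scale. With $\nu_{IP}=4/3$ and $\beta_{IP}=5/36$, the scaling relations of JS give
\begin{equation}
\nu=\phi\,\nu_{IP}=\frac{16}{9}\ ,\qquad\beta=\phi\,\beta_{IP}=\frac5{27}=0.1852\ldots\ .
\end{equation}
Like JS, we take from the simulations that the biased diode network does percolate (see Ref.~\cite{Gri01} for the mathematical problem). Our value of $\beta$ lies within the error of the result $0.1794\pm0.008$ of Inui {\em et al}., as quoted by JS.

\section{The Field Theoretic Model and its Renormalization}

For general $d$ we start from the Hamiltonian of Refs.~\cite{FTS94,JS00},
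\begin{equation}
{\cal H}=\int d^dx\;\tilde\varphi\Bigl[\tau-\nabla^2+2{\bf v}\cdot\nabla+\frac g2(\varphi-\tilde\varphi)\Bigr]\varphi\ ,
\end{equation}
whose diagrams contain no closed directed loops. We adopt the minimal renormalization of JS, with the dimensionless coupling $u\propto g^2\mu^{-\varepsilon}$. The tree part of the two-point vertex function at $\tau=0$ is then $Zq^2+2iZ_v{\bf v}\cdot{\bf q}$ to first order in ${\bf v}$. If $Z^{(1)}$ and $Z_v^{(1)}$ denote the coefficients of $1/\varepsilon$, the Wilson functions are $\gamma=-u\partial_uZ^{(1)}$ and $\gamma_v=-u\partial_uZ_v^{(1)}$. At the fixed point $u_\ast$,
\begin{equation}
\eta=\gamma(u_\ast)\ ,\qquad y_v=1-\kappa_v(u_\ast)\ ,\qquad\kappa_v=\gamma-\gamma_v\ .
\end{equation}

Let $X$ be a one-particle irreducible self-energy graph of the ordinary cubic theory, with $L$ loops, entrance ${\bf x}_{\rm in}$, exit ${\bf x}_{\rm out}$, and symmetry factor $s_X$. The corresponding diagrams of ${\cal H}$ are the acyclic orientations of $X$ in which every vertex either branches (factor $g$) or merges (factor $-g$). Let there be $n_X$ of them. At ${\bf v}=0$ they contribute $-(-g^2)^Lw_XI_X$ to the vertex function, where $w_X=n_X/s_X$ and $I_X$ is the massless scalar integral.

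To first order in ${\bf v}$ the propagator is $1/({\bf q}+i{\bf v})^2$. In position space, a line from ${\bf x}$ to ${\bf x}'$ therefore acquires the factor $\exp[{\bf v}\cdot({\bf x}'-{\bf x})]$. The product over all lines of a diagram is
\begin{equation}
\exp\bigl[2{\bf v}\cdot({\bf x}_{\rm out}-{\bf x}_{\rm in})+{\bf v}\cdot{\bf D}\bigr]\ ,\qquad{\bf D}=\sum_{\rm merging}{\bf x}-\sum_{\rm branching}{\bf x}\ ,
\label{dipole}
\end{equation}
where the sums run over the inner vertices. At linear order we may replace ${\bf D}$ by its average over the orientations. By rotational and scale invariance, the integration over the inner vertices turns ${\bf D}$ into $t_X({\bf x}_{\rm out}-{\bf x}_{\rm in})$, with a number $t_X$ that depends only on $\varepsilon$.

In momentum space ${\bf x}_{\rm out}-{\bf x}_{\rm in}$ acts as $i\partial_{\bf q}$. The term of the vertex function linear in ${\bf v}$ is thus $i{\bf v}\cdot\partial_{\bf q}$ applied to the unbiased vertex function, with the replacements $Z\to Z_v$ and $I_X\to(2+t_X)I_X$. Requiring both orders to be finite gives
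\begin{equation}
Z_v-1=2(Z-1)+\sum_X(-u)^Lw_X\,{\cal K}{\cal R}'[t_XI_X]\ .
\label{Zv}
\end{equation}
Here ${\cal R}'$ subtracts the subdivergences and ${\cal K}$ takes the pole part at $q^2=1$. Let $\rho_X$ be the coefficient of $1/\omega$ in ${\cal K}{\cal R}'[t_XI_X]$, where $\omega=\varepsilon/2$. Then
\begin{equation}
\kappa_v=-\gamma+2\sum_XL(-u)^Lw_X\rho_X\ .
\label{kappa}
\end{equation}

Equation (\ref{kappa}) shortens the calculation considerably. The function $\gamma$ is known, and the one-loop graph has no inner vertex. Several other graphs have ${\bf D}=0$, and in the two hardest ones ${\bf D}$ removes all subdivergences. From the residues calculated in the appendix we find
\begin{equation}
\kappa_v=-\gamma+\frac{u^2}{216}+\Bigl(\frac{533}{5184}+\frac{\zeta(3)}6\Bigr)u^3+O(u^4)\ .
\label{kappa3}
\end{equation}
With $\gamma=-u/6+37u^2/216+O(u^3)$, this reproduces the two-loop result $\kappa_v=u/6-u^2/6$ of JS.

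\section{Results for the Crossover Exponent from the $\varepsilon$-Expansion}

Since $\kappa_v+\gamma$ begins at order $u^2$, we need the fixed point only to two loops \cite{JS00},
\begin{equation}
u_\ast=\frac27\varepsilon+\frac{671}{3087}\varepsilon^2+O(\varepsilon^3)\ .
\end{equation}
The IP exponents are \cite{AKM81,Gr25}
\begin{align}
\eta&=-\frac\varepsilon{21}-\frac{206}{9261}\varepsilon^2+\Bigl(\frac{256\,\zeta(3)}{7203}-\frac{93619}{8168202}\Bigr)\varepsilon^3+O(\varepsilon^4)\ ,\\
y_\tau&=2-\frac{5\varepsilon}{21}-\frac{653}{18522}\varepsilon^2+\Bigl(\frac{356\,\zeta(3)}{7203}-\frac{332009}{32672808}\Bigr)\varepsilon^3+O(\varepsilon^4)\ .
\end{align}
Inserting $u_\ast$ and $\eta$ into Eq.~(\ref{kappa3}), we obtain
\begin{equation}
y_v=1-\frac\varepsilon{21}-\frac{419}{18522}\varepsilon^2+\Bigl(\frac{76\,\zeta(3)}{2401}-\frac{157205}{10890936}\Bigr)\varepsilon^3+O(\varepsilon^4)\ .
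\end{equation}
The ratio $y_\tau/y_v$ is the expansion (\ref{main3}). Numerically,
\begin{equation}
\phi=2-0.142857\,\varepsilon+0.003185\,\varepsilon^2-0.001061\,\varepsilon^3+O(\varepsilon^4)\ .
\end{equation}

The estimates of JS amount to adding one higher power of $\varepsilon$, with its coefficient fixed by the exact value $\phi=1$ at $d=1$. We apply the same procedure at three loops. We can also impose $\phi=4/3$ at $d=2$, adding one power of $\varepsilon$ for each condition. The results are as follows.
\begin{center}
\begin{tabular}{||l|c||c|c|c|c||}
\hline\hline
order & imposed at & $d=2$ & $d=3$ & $d=4$ & $d=5$\\ \hline
two loops (JS) & $d=1$ & $1.29$ & $1.52$ & $1.70$ & $1.86$\\
three loops & $d=1$ & $1.316$ & $1.541$ & $1.713$ & $1.859$\\
three loops & $d=2$ & $4/3$ & $1.547$ & $1.714$ & $1.859$\\
three loops & $d=1,2$ & $4/3$ & $1.552$ & $1.716$ & $1.859$\\
\hline\hline
\end{tabular}
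\end{center}
The second row makes no use of Sec.~III, and it reduces the distance from $4/3$ from $0.041$ to $0.017$. The spread of the last three rows indicates the interpolation error, but does not bound it.

Three dimensions provide a further test. Tan {\em et al}.\ \cite{TCDJ19} measured the dimensions $1.857(2)$ and $2.262(10)$ for the symmetric and antisymmetric two-cluster operators. By Eqs.~(\ref{Russo}) and (\ref{yDelta}), their data imply
\begin{equation}
\phi=\frac{3-1.857}{3-2.262}=1.55\pm0.02\ ,
\end{equation}
in agreement with the table.

\section{Epilogue}

We have traced the crossover from isotropic to directed percolation back to the orientation of the red bonds. Their number gives the thermal exponent, and their signed sum gives the exponent of the bias. In two dimensions the winding of the arms lowers the second exponent by $3/16$ relative to the first. This leads to $\phi=4/3$ and to the exponents $\nu=16/9$ and $\beta=5/27$ of the random diode network. Near six dimensions we have calculated $\phi$ to third order in $\varepsilon$. The expansion is consistent with the planar value and with existing data for $d=3$.

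Equation (\ref{response}) could be tested by simulations of ordinary critical percolation, since it fixes the ratio of the signed sums in rectangles of different shape without any free parameter. A mathematical proof of Eq.~(\ref{Jres}), including $C_1\ne0$, and the crossover function beyond first order in the bias remain open.

\appendix
\section{Three-Loop Calculation}

\subsection{The Graphs}

We call the one-loop graph the bubble. At two loops there are the bubble with a bubble inserted in one line (2a) and the kite (2b), whose two inner vertices are joined by a central line. The following table lists these graphs and all three-loop graphs, together with the residues derived below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|l|c|c|c|c||}
\hline\hline
$X$ & description & $n_X$ & $s_X$ & $w_X$ & $\rho_X$\\ \hline
2a & bubble with a bubble in one line & 1 & 2 & $1/2$ & $1/432$\\
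2b & kite & 2 & 2 & $1$ & $0$\\ \hline
3a & bubble with two bubbles in one line & 1 & 4 & $1/4$ & $-29/5832$\\
3b & bubble with a bubble in each line & 1 & 8 & $1/8$ & $-79/11664$\\
3c & bubble with 2a in one line & 1 & 2 & $1/2$ & $1/1296$\\
3d & bubble with 2b in one line & 2 & 2 & $1$ & $35/7776$\\
3e & kite with a bubble in the central line & 2 & 4 & $1/2$ & $0$\\
3f & kite with a bubble in an outer line & 2 & 2 & $2\times1$ & $97/15552$\\
3g & ladder with two rungs & 4 & 2 & $2$ & $0$\\
3h & kite with an inner vertex made a triangle & 4 & 1 & $4$ & $-1/72$\\
3i & nonplanar graph & 5 & 4 & $5/4$ & $1/54-\zeta(3)/45$\\
\hline\hline
\end{tabular}
\end{center}
The extra factor 2 for 3f counts its mirror image.

In 2b, 3e, and 3g, reversing the central lines or rungs exchanges branching and merging at every inner vertex. Hence ${\bf D}=0$ for these graphs. The inner vertices of the kites in 3d and 3f drop out for the same reason. A self-energy insertion begins with a branching and ends with a merging vertex, so it adds to ${\bf D}$ the displacement across the insertion.

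\subsection{Graphs with Self-Energy Insertions}

We work in $d=6-2\omega$ at $q^2=1$, with the measure $d^dk/\pi^{d/2}$. A loop with propagator powers $m$ and $n$ equals
\begin{equation}
G(m,n)=a(m)\,a(n)\,a(d-m-n)\ ,\qquad a(n)=\frac{\Gamma(d/2-n)}{\Gamma(n)}\ .
\end{equation}
Minimal counterterms do not change if every loop is multiplied by a common factor $1+O(\omega)$. We choose this factor such that $g_0=G(1,1)=-1/(6\omega)$ exactly \cite{CKT80}. To the order needed,
\begin{align}
g_1&=G(1+\omega,1)=-\frac1{12\omega}\Bigl(1+\frac{11}6\omega+\frac{61}{12}\omega^2\Bigr)\ ,\nonumber\\
g_2&=G(1+2\omega,1)=-\frac1{18\omega}\Bigl(1+\frac{11}3\omega+\frac{134}9\omega^2\Bigr)\ ,\\
g_{11}&=G(1+\omega,1+\omega)=g_2\,(1+\omega^2)\ .\nonumber
\end{align}
The counterterms of the bubble and of the triangle are $z_2=1/(6\omega)$ and $z_3=-1/(2\omega)$.

A displacement acts as a momentum derivative. In a chain of factors $(k^2)^{-n_j}$, the displacement across the $j$th factor is therefore the fraction $n_j/\sum_in_i$ of the displacement across the whole chain. An insertion with $l$ loops has the power $l\omega-1$, and a counterterm corresponds to $l=0$. For one insertion between two propagators the fraction is
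\begin{equation}
f_l=\frac{l\omega-1}{l\omega+1}\ .
\end{equation}
For graph 2a this gives at once
\begin{equation}
{\cal K}{\cal R}'[tI]={\cal K}\bigl[f_1g_0g_1+f_0z_2g_0\bigr]=\frac1{72\omega^2}+\frac1{432\omega}\ .
\end{equation}
Through Eq.~(\ref{Zv}), both poles agree with the factor $Z_v$ of JS.

For 3d and 3f we need the kite $K(m,n)$ with powers $m$ and $n$ on the two lines at the entrance. The triangle rule \cite{CT81} reads
\begin{align}
(d-2-m-n)K(m,n)=g_0\bigl\{&m\bigl[G(m+1,n)-G(m+1,n-1+\omega)\bigr]\nonumber\\
{}+{}&n\bigl[G(m,n+1)-G(m-1+\omega,n+1)\bigr]\bigr\}\ ,
\end{align}
and $K(m,0)=G(m,1)\,G(m-1+\omega,1)$. Setting $m=1+\omega$ from now on, we obtain
\begin{align}
K(1,1)&=-\frac1{12\omega^2}\Bigl(1+\frac23\omega+\frac{23}{18}\omega^2\Bigr)\ ,\nonumber\\
K(m,1)&=g_0\Bigl(\frac1{4\omega}+\frac58+\frac{307}{144}\omega\Bigr)\ ,\nonumber\\
mK(m+1,1)&=g_0\Bigl(-\frac1{2\omega}-\frac13-\frac{25}{18}\omega\Bigr)\ ,\\
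mK(m+1,0)&=g_0\Bigl(\frac1{12\omega}+\frac38+\frac{763}{432}\omega\Bigr)\ .\nonumber
\end{align}

Let $\tilde K$ be $K(m,1)$ times the fraction of the total displacement that falls on the line with power $m$. To calculate it, we apply ${\bf q}\cdot\partial_{\bf k}$ to that line and use $2{\bf q}\cdot{\bf k}=q^2+k^2-({\bf q}-{\bf k})^2$. We then divide by $2(d-4-m)$, the degree of homogeneity of the kite. This gives
\begin{align}
\tilde K&=-\frac{m\bigl[K(m+1,1)+K(m,1)-K(m+1,0)\bigr]}{2(d-4-m)}\nonumber\\
&=\frac{g_0}{6\omega}\Bigl(1+\frac52\omega+\frac{313}{36}\omega^2\Bigr)\ .
\end{align}
For $K(1,1)$ the corresponding fraction is $1/2$ by symmetry.

We write ${\cal R}'[tI]=T_3+T_2+T_1$, where $T_l$ collects the terms with $l$ remaining loop integrations. The first two terms are
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{||c|c|c||}
\hline\hline
$X$ & $T_3$ & $T_2$\\ \hline
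3a & $\frac{2\omega-2}{2\omega+1}\,g_0^2g_2$ & $2\,\frac{\omega-2}{\omega+1}\,z_2g_0g_1$\\
3b & $2f_1g_0^2g_{11}$ & $2(f_1+f_0)z_2g_0g_1$\\
3c & $f_2(1+f_1)g_0g_1g_2$ & $f_1(1+f_0)z_2g_0g_1$\\
3d & $f_2K(1,1)\,g_2$ & $2f_1z_3g_0g_1$\\
3f & $f_1g_0\tilde K$ & $\frac12f_0z_2K(1,1)+f_1z_3g_0g_1$\\
\hline\hline
\end{tabular}
\end{center}
In 3f, the two-loop vertex subgraph containing the bubble needs no counterterm of its own, since ${\bf D}$ lowers its degree of divergence. Each $T_1$ is a pure pole counterterm times $g_0$. The expansions are
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{||c|c|c|c||}
\hline\hline
$X$ & $\omega^3T_3$ & $\omega^3T_2$ & $\omega^3T_1$\\ \hline
3a & $\frac1{324}\bigl(1+\frac23\omega+\frac{89}9\omega^2\bigr)$ & $-\frac1{108}\bigl(1+\frac13\omega+\frac{23}6\omega^2\bigr)$ & $\frac1{108}$\\
3b & $\frac1{324}\bigl(1+\frac53\omega+\frac{95}9\omega^2\bigr)$ & $-\frac1{108}\bigl(1+\frac56\omega+\frac{17}4\omega^2\bigr)$ & $\frac1{108}$\\
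3c & $\frac1{648}\bigl(\omega+\frac12\omega^2\bigr)$ & $0$ & $-\frac1{216}\omega$\\
3d & $-\frac1{216}\bigl(1+\frac13\omega+\frac{167}{18}\omega^2\bigr)$ & $\frac1{72}\bigl(1-\frac16\omega+\frac{41}{12}\omega^2\bigr)$ & $-\frac1{72}+\frac1{108}\omega$\\
3f & $-\frac1{216}\bigl(1+\frac12\omega+\frac{205}{36}\omega^2\bigr)$ & $\frac1{144}\bigl(2+\frac12\omega+\frac{169}{36}\omega^2\bigr)$ & $-\frac1{72}$\\
\hline\hline
\end{tabular}
\end{center}
The residue $\rho_X$ is the sum of the coefficients of $\omega^2$ in each row.

At general momentum $T_l$ carries the factor $(q^2)^{-l\omega}$. Poles multiplied by $\ln q^2$ must cancel, which requires $3T_3+2T_2+T_1=O(\omega^{-1})$ and $9T_3+4T_2+T_1=O(\omega^{-2})$. Every row satisfies both conditions.

\subsection{The Two Remaining Graphs}

Graph 3h has inner vertices ${\bf x}_0,\dots,{\bf x}_3$, of which the last three form the triangle. The entrance is joined to ${\bf x}_0$ and ${\bf x}_1$, the exit to ${\bf x}_0$ and ${\bf x}_2$, and ${\bf x}_0$ to ${\bf x}_3$. Each direction of the last line leaves one line of the triangle free, so there are four orientations. In these, ${\bf x}_2$ merges three times and ${\bf x}_1$ branches three times, while ${\bf x}_0$ and ${\bf x}_3$ each do so twice. Thus ${\bf D}=\frac12({\bf x}_2-{\bf x}_1)$.

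In graph 3i the entrance is joined to ${\bf x}_1$ and ${\bf x}_2$, the exit to ${\bf x}_3$ and ${\bf x}_4$, and four lines join the first pair to the second. Either all four lines point toward the exit or exactly one is reversed. The contributions of the four latter orientations cancel, so ${\bf D}=\frac15({\bf x}_3+{\bf x}_4-{\bf x}_1-{\bf x}_2)$.

In both graphs, every divergent proper subgraph is logarithmic and contains all the vertices that occur in ${\bf D}$. The factor ${\bf D}$ makes these subgraphs convergent. The only pole is the overall one, and its residue can be calculated at $d=6$, where the propagator is $1/x^4$ and the measure is $d^6x/\pi^3$.

Let ${\cal P}$ be the integral of ${\bf D}\cdot({\bf x}_{\rm out}-{\bf x}_{\rm in})$ times the propagators, with two vertices held at unit distance. As for any logarithmic integral without subdivergences, ${\cal P}$ does not depend on which two are held. In position space $tI$ equals ${\cal P}/(x^2)^{d/2+1-3\omega}$ to leading order. Its Fourier transform has the pole $a(d/2+1-3\omega)\simeq-1/(18\omega)$, so that
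\begin{equation}
\rho=-{\cal P}/18\ .
\end{equation}
With $x_{jk}=|{\bf x}_j-{\bf x}_k|$, we use the chain and star-triangle relations \cite{DPP71}
\begin{equation}
\int_{{\bf x}_0}\frac{\{1,\ {\bf x}_0\}}{x_{01}^4x_{02}^4}=\frac{\{1,\ \frac12({\bf x}_1+{\bf x}_2)\}}{x_{12}^2}\ ,\qquad
\int_{{\bf x}_0}\frac1{x_{01}^4x_{02}^4x_{03}^4}=\frac1{x_{12}^2x_{13}^2x_{23}^2}\ .
\label{rules}
\end{equation}

For 3h, integration over the entrance and the exit replaces ${\bf x}_{\rm out}-{\bf x}_{\rm in}$ by $\frac12({\bf x}_2-{\bf x}_1)$ and leaves the factor $1/(x_{01}^2x_{02}^2)$. We set $x_{12}=1$ and integrate over ${\bf x}_3$ and then ${\bf x}_0$ by Eq.~(\ref{rules}). The result is ${\cal P}=1/4$, or $\rho=-1/72$.

For 3i the same first step gives
\begin{equation}
{\cal P}=\frac1{10}\int\frac{x_{13}^2+x_{14}^2+x_{23}^2+x_{24}^2-x_{12}^2-x_{34}^2}{x_{12}^2\,x_{34}^2\,x_{13}^4\,x_{14}^4\,x_{23}^4\,x_{24}^4}\ .
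\label{P3i}
\end{equation}
The terms with numerators $x_{12}^2$ and $x_{34}^2$ each integrate to $1$ by the chain relation. Each of the other four is a tetrahedron with $1/x^4$ on a path of three lines and $1/x^2$ on the remaining lines. We denote its value by $P$.

To find $P$, consider more generally the tetrahedron with $1/x^4$ on a spanning tree $S$ and $1/x^2$ elsewhere. In Feynman parameters its value is
\begin{equation}
P_S=2\int d^6\alpha\;\delta\Bigl(1-\sum_l\alpha_l\Bigr)\frac{\prod_{l\in S}\alpha_l}{U^3}\ ,\qquad U=\sum_S\prod_{l\in S}\alpha_l\ .
\end{equation}
The sum over $S$ is twice the integral of $U^{-2}$, which is the four-dimensional tetrahedron $6\zeta(3)$ \cite{CKT80}. Of the sixteen spanning trees, four are stars, with $P_S=1$ by Eq.~(\ref{rules}), and twelve are paths. Hence $4+12P=12\zeta(3)$, or $P=\zeta(3)-1/3$. Equation (\ref{P3i}) becomes
\begin{equation}
{\cal P}=\frac{4P-2}{10}=\frac25\zeta(3)-\frac13\ ,\qquad\rho=\frac1{54}-\frac{\zeta(3)}{45}\ .
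\end{equation}

Adding the three-loop contributions in the order of the first table, we finally have
\begin{equation}
\sum_Xw_X\rho_X=\frac{-116-79+36+420+1164-5184+2160}{93312}-\frac{\zeta(3)}{36}=-\frac{533}{31104}-\frac{\zeta(3)}{36}\ .
\end{equation}
Multiplication by $2L(-u)^L=-6u^3$ gives the cubic term of Eq.~(\ref{kappa3}).

\end{document}
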